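\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dv}{\operatorname{div}}

\title{Stationary level surfaces of anisotropic diffusion\\ and the Wulff shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Om$ be a Lipschitz domain in $\R^N$, $N\ge2$, and let $\Delta_H$ be the Finsler Laplacian of a uniformly convex $C^2$ norm $H$, not necessarily even. We study $\pa_tu=\Delta_H\phi(u)$, either in $\Om$ with boundary value $1$ and initial value $0$, or in $\R^N$ starting from the characteristic function of $\R^N\setminus\Om$.

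We solve the Matzoh ball soup problem for this equation: if $\Om$ is bounded and $u$ is constant at each time on the boundary of one $C^1$ subdomain, then $\Om$ is a Wulff shape. It suffices that the ratio of the values of $u$ at any two points of that surface tends to $1$ along some sequence of times decreasing to zero, and we find all configurations with this property. Neither the balance law nor the method of moving planes is available here. They are replaced by a pointwise short-time formula for $u$ in terms of the anisotropic curvatures of $\pa\Om$.
\end{abstract}

{\footnotesize
\noindent{\bf Key words.} Finsler Laplacian, nonlinear diffusion, stationary level surface, Wulff shape, initial behavior.

\noindent{\bf AMS subject classifications.} Primary 35K59, 35N25; Secondary 35B06, 35B40, 53C24.\par}

\section{Introduction}

Let $\Om$ be a Lipschitz domain in $\R^N$, $N\ge2$, with $K=\R^N\setminus\Om$ not empty. Let $H:\R^N\to[0,+\infty)$ be positively homogeneous of degree one and such that
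\begin{equation}\label{H}
H\in C^2(\R^N\setminus\{0\}),\qquad H>0\ \mbox{ and }\ D^2(H^2)>0\ \mbox{ in }\R^N\setminus\{0\}.
\end{equation}
The vector field $\mathbf a=\nabla(H^2/2)$ is Lipschitz and monotone, and $\Delta_Hv=\dv\mathbf a(\nabla v)$ is the Finsler Laplacian. Let $\phi\in C^2(\R)$ satisfy
\begin{equation}\label{phi}
\phi(0)=0,\qquad 0<\delta_1\le\phi'\le\delta_2,
\end{equation}
and put $\sigma=\phi'(0)$. We deal with the initial-boundary value problem
\begin{equation}\label{ibvp}
\pa_tu=\Delta_H\phi(u)\ \mbox{ in }\Om\times(0,+\infty),\quad
u=1\ \mbox{ on }\pa\Om\times(0,+\infty),\quad u(\cdot,0)=0,
\end{equation}
and with the Cauchy problem
\begin{equation}\label{cauchy}
\pa_tu=\Delta_H\phi(u)\ \mbox{ in }\R^N\times(0,+\infty),\qquad u(\cdot,0)=\chi_K.
\end{equation}
Write $\Om_*=\Om$ in the first case and $\Om_*=\R^N$ in the second. By a solution we mean a weak solution
$u\in C^0(\ol{\Om_*}\times(0,+\infty))\cap H^1_{loc}(\Om_*\times(0,+\infty))$
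with $0\le u\le1$, which takes its initial value in $L^1_{loc}(\Om_*)$. For existence and regularity see \cite{AL,LSU}, and also \cite{OS,AIS} when $\phi(s)=s$. Our results apply to any such solution.

The polar norm and the \emph{Wulff shape} of $H$ are
\[
H_0(x)=\sup_{\xi\ne0}\frac{x\cdot\xi}{H(\xi)},\qquad W=\{H_0<1\}.
\]
The function $H_0$ also satisfies \eqref{H}, and
\begin{equation}\label{dual}
H(\nabla H_0(x))=1,\qquad \nabla H(\nabla H_0(x))=x/H_0(x)\qquad(x\ne0).
\end{equation}
Thus $\nabla H(\nu)$ is the point of $\pa W$ with outer normal $\nu$. By \eqref{dual}, $\Delta_H$ acts on increasing functions of $H_0$ as $\Delta$ acts on radial functions. Consequently, if $\Om=rW$, the radial solution of the isotropic problem yields a solution that depends only on $H_0(x)$ and $t$. Each surface $\{H_0=\mbox{const}\}$ is then a \emph{stationary level surface}: at every time, $u$ is constant on it.

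The converse question is known as the Matzoh ball soup problem \cite{K,Z}. For the heat equation, Alessandrini \cite{A} showed that a bounded domain is a ball if all level surfaces are stationary. Magnanini and Sakaguchi \cite{MS02} proved that one stationary surface is enough. They derived a Weingarten equation for $\pa\Om$ from a balance law for caloric functions, and then applied Aleksandrov's theorem. For $\pa_tu=\Delta\phi(u)$ they reached the same conclusion by moving planes \cite{MS10}, and later needed only that the stationary surface bound a $C^1$ domain \cite{MS13}. Later work treats unbounded surfaces \cite{MPS}, the game-theoretic $p$-Laplacian \cite{BM}, non-constant boundary values \cite{BMM}, and flux conditions at discrete times \cite{CP}. All of it concerns rotation invariant equations.

Both proofs break down in an anisotropic medium. The balance law needs a linear equation, and $\Delta_H$ is nonlinear unless $H^2$ is a quadratic form. Moving planes need reflections, and $W$ may have no symmetry at all. The anisotropic versions of the theorems of Aleksandrov \cite{HLMG} and Serrin \cite{CS,WX,FZ} were obtained by other means. To our knowledge the anisotropic Matzoh ball soup problem has remained open, even for $\phi(s)=s$ and smooth convex plane domains. Our main theorem settles it.

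\begin{theorem}\label{th:main}
Let $u$ be a solution of \eqref{ibvp} or \eqref{cauchy}. Let $D$ be a nonempty open set of class $C^1$, with $\ol D\subset\Om$ and with compact boundary $\Gamma$. Suppose that, for some sequence $t_k\to0^+$,
\begin{equation}\label{stat}
\lim_{k\to\infty}\frac{u(x,t_k)}{u(x',t_k)}=1\qquad\mbox{for all }x,x'\in\Gamma.
\end{equation}
Then there are $r,R>0$ such that one of the following holds:
\begin{itemize}
\item[\rm(i)] $D=p+rW$ and $\Om=p+(r+R)W$ for some point $p$;
\item[\rm(ii)] $\R^N\setminus D$ is a finite disjoint union of sets $p_i-(r+R)\ol W$, and $K$ is the union of the sets $p_i-r\ol W$.
\end{itemize}
Conversely, in both cases \eqref{stat} holds for every sequence $t_k\to0^+$.

In particular, if $\Om$ is bounded and $\Gamma$ is a stationary level surface of $u$, then $\Om$ and $D$ are concentric Wulff shapes.
\end{theorem}

The quotient in \eqref{stat} is defined for large $k$ by Theorem \ref{th:profile} below. Condition \eqref{stat} is weaker than the hypotheses of \cite{MS02,MS10,MS13} even for the heat equation, because $u$ need not be constant on $\Gamma$ at any time.

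The proof rests on a second theorem, for which we need some notation. Set
\[
d^*(x)=\min_{y\in K}H_0(y-x)\ \mbox{ for }x\in\Om,\qquad
d^*(x)=-\min_{y\in\ol\Om}H_0(x-y)\ \mbox{ for }x\in K,
\]
and $d=\max\{d^*,0\}$. For $x\in\Om$, a point $y\in K$ with $H_0(y-x)=d(x)$ is called a \emph{nearest point} of $x$.

Let $S$ be a hypersurface with unit normal $\nu$. Its \emph{anisotropic normal} is $n=\nabla H(\nu)$, and its \emph{anisotropic principal curvatures} are the eigenvalues of $dn=D^2H(\nu)\,d\nu$ on $\nu^\perp$. This map is the product of a positive definite map and a symmetric one, so it is diagonalizable over $\R$. With the outer normal, all the curvatures of $\pa(rW)$ equal $1/r$.

Finally, let $f$ be the one-dimensional similarity profile, that is, the solution of
\begin{equation}\label{ode}
(\phi'(f)f')'+\tfrac12\xi f'=0,\qquad f'<0,\qquad f(+\infty)=0,
\end{equation}
with $f(0)=1$ for problem \eqref{ibvp} and $f(-\infty)=1$ for problem \eqref{cauchy}.

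\begin{theorem}\label{th:formula}
Let $u$ be a solution of \eqref{ibvp} or \eqref{cauchy}. Suppose that $x\in\Om$ has exactly one nearest point $y$, and that $\pa\Om$ is of class $C^2$ near $y$. Then
\begin{equation}\label{formula}
\lim_{t\to0^+}\frac{u(x,t)}{f\big(d(x)/\sqrt t\,\big)}=\prod_{j=1}^{N-1}\big[1-d(x)\kappa_j(y)\big]^{-\frac12},
\end{equation}
where the $\kappa_j$ are the anisotropic principal curvatures of $\pa\Om$ for the outer normal. The limit is $+\infty$ if one of the factors in brackets vanishes.
\end{theorem}

\begin{remark}
In case (ii) of Theorem \ref{th:main} there is a single hole if $\Gamma$ is connected. We do not decide whether several holes are compatible with \emph{exact} stationarity. Non-smooth norms and equations with finite speed of propagation are not treated here.
\end{remark}

For linear equations, factors like the one in \eqref{formula} are classical \cite{Mo}. For the Finsler heat flow, an integral version of Varadhan's logarithmic formula \cite{V} is proved in \cite{OSu}, but a logarithmic formula does not detect curvature. The closest result is \cite[Theorem 1.1]{MS12}, where Magnanini and Sakaguchi find the product in \eqref{formula} in the short-time behavior of the \emph{integral} of $u$ over a ball touching $\pa\Om$, for $H(\xi)=|\xi|$.

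We take the key idea from that paper. One traps $u$ between one-dimensional similarity profiles composed with a distance function, and uses a Varadhan formula to order the functions on the remaining boundary of the region. In \cite{MS12} this determines $u$ in the layer $d\lesssim\sqrt t$, which carries the integral. Without a balance law we need $u$ on $\Gamma$ itself, where it is exponentially small, up to a factor $1+o(1)$. We therefore correct the distance by a term of order $t$, and carry the barriers along a thin tube from $\pa\Om$ to $\Gamma$. Only one-sided contact with a smooth surface is needed, so no curvature of $\pa\Om$ has to exist in advance.

Section \ref{s2} proves the Varadhan formula and deduces that $\Gamma$ is parallel to $\pa\Om$. Section \ref{s3} constructs the barriers and proves both theorems. The final step there follows the integral method of Montiel and Ros \cite{MR}, in the anisotropic form of \cite{HLMG}. It is applied to a surface between $\Gamma$ and $\pa\Om$; an intermediate surface is also used in \cite{MPS}. The Appendix contains two auxiliary proofs and a comparison principle (Theorem \ref{th:comparison}).

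\section{Short-time asymptotic profile and parallel surfaces}\label{s2}

For each $c>0$, problem \eqref{ode} has a unique solution $f_c$ on $[0,+\infty)$ with $f_c(0)=c$ \cite{AtP}. It also has a unique solution on $\R$ with $f(-\infty)=1$ \cite[Appendix]{MS12}. We show in the Appendix that each $f_c$ extends to a bounded decreasing solution on $\R$, and that each of these profiles $g$ satisfies
\begin{equation}\label{tail}
g(\xi)\sim A\,\xi^{-1}e^{-\xi^2/4\sigma}\quad\mbox{as }\xi\to+\infty,
\end{equation}
for some $A=A(g)>0$.

All our barriers have the form $w=g(Z/\sqrt t)$, with $g$ one of these profiles and $Z=Z(x,t)$ of class $C^2$. Since $g'<0$,
\[
\mathbf a(\nabla\phi(w))=-t^{-1/2}\phi'(g)g'\,\mathbf a(-\nabla Z).
\]
Taking the divergence, and using \eqref{ode} and $\mathbf a(\xi)\cdot\xi=H(\xi)^2$, we obtain
\begin{equation}\label{E}
\begin{split}
&\pa_tw-\Delta_H\phi(w)=t^{-1/2}g'(Z/\sqrt t)\,E[Z],\\
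&E[Z]=\pa_tZ+\frac Z{2t}\big[H(-\nabla Z)^2-1\big]+\phi'(w)\,\Delta_H(-Z).
\end{split}
\end{equation}
Hence $w$ is a subsolution if $E[Z]\ge0$ and a supersolution if $E[Z]\le0$.

We shall also use the reversed norm $\check H(\xi)=H(-\xi)$, whose Wulff shape is $-W$. If $u$ solves \eqref{cauchy}, then $1-u$ solves the same problem with $H$, $\phi(s)$, $\Om$ replaced by $\check H$, $\phi(1)-\phi(1-s)$, $\inte K$. The corresponding profile is $1-f(-\xi)$.

\begin{theorem}\label{th:profile}
Let $u$ be a solution of \eqref{ibvp} or \eqref{cauchy}, and let $Q\subset\ol{\Om_*}$ be compact. Then
\begin{equation}\label{varadhan}
-4\sigma t\log u(x,t)\to d(x)^2\quad\mbox{as }t\to0^+,\ \mbox{uniformly on }Q.
\end{equation}
Moreover, for every $\eps>0$ and all sufficiently small $t$,
\begin{equation}\label{crude}
f\Big(\frac{d^*+\eps}{\sqrt t}\Big)\le u\le f\Big(\frac{d^*-\eps}{\sqrt t}\Big)\quad\mbox{on }Q.
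\end{equation}
\end{theorem}

\begin{proof}
The proof does not use that $\Om$ is connected, so each step also applies to $1-u$ in problem \eqref{cauchy}.

\emph{Upper bound.} Let $x_0\in\Om$ and $0<\eps<R<d(x_0)$. Choose a convex $C^2$ function $\psi$ on $[0,+\infty)$ that is constant near $0$ and equals $s$ for $s\ge\eps$. In $O=x_0+RW$ put
\[
s=H_0(x-x_0),\qquad Z=R-\psi(s)-Ct,\qquad w=f_1(Z/\sqrt t).
\]
By \eqref{dual},
\[
E[Z]=-C+\frac Z{2t}(\psi'^2-1)+\phi'(w)\Big(\psi''+\frac{N-1}s\psi'\Big).
\]
Take $C$ large and then $t$ small. Since $0\le\psi'\le1$, and $Z>0$ wherever $\psi'<1$, we get $E[Z]\le0$. On $\pa O$ we have $w>1\ge u$, and the initial value of $u$ vanishes in $O$. By Theorem \ref{th:comparison}, for small $t$,
\begin{equation}\label{up}
u\le f_1\big((R-\eps-Ct)/\sqrt t\,\big)\quad\mbox{in }x_0+\eps W.
\end{equation}
Applied to $1-u$, this shows that in problem \eqref{cauchy} $u\to1$ locally uniformly in $\inte K$.

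\emph{Lower bound.} Let $x_0\in\ol{\Om_*}$ and $\eps>0$. As $K$ is the closure of its interior, there are $z$ and $\eta>0$ with
\[
z-\eta\ol W\subset\inte K,\qquad H_0(z-x_0)<d(x_0)+\eps.
\]
In problem \eqref{cauchy}, $u\ge\frac12$ on $z-\eta\ol W$ for small $t$. Take $L>H_0(z-x_0)+\eta+2$, and put $s=H_0(z-x)$ and
\[
\Theta(s)=s-\eta+\frac{(s-L+1)_+^3}{L-s},\qquad Z=\Theta(s)+Ct,\qquad w=f_{1/2}(Z/\sqrt t)
\]
in $O=\{\eta<s<L\}\cap\Om_*$. Here $\Theta'\ge1$ and, for $t\le1$,
\[
E[Z]\ge C+\tfrac12\Theta(\Theta'^2-1)-\delta_2\Big(|\Theta''|+\frac{N-1}\eta\Theta'\Big).
\]
As $s\to L$ the second term grows like $(L-s)^{-5}$ and the third only like $(L-s)^{-3}$. Hence $E[Z]\ge0$ if $C$ is large. We have $w\le\frac12$, $w=0$ where $s=L$, and $w\to0$ in $O$ as $t\to0^+$. Theorem \ref{th:comparison} gives $u\ge w$ in $O$. Therefore, for small $t$,
\begin{equation}\label{low}
u\ge f_{1/2}\big((d(x_0)+2\eps)/\sqrt t\,\big)\quad\mbox{near }x_0.
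\end{equation}
Now \eqref{varadhan} follows from \eqref{up}, \eqref{low}, \eqref{tail}, the bound $u\le1$, and the compactness of $Q$.

It remains to prove \eqref{crude}. The left inequality on $\{d^*\ge-\eps/2\}$ and the right one on $\{d^*\ge\eps/2\}$ follow from \eqref{varadhan} and \eqref{tail}. In problem \eqref{ibvp} the other cases are trivial, because $d^*\ge0$ on $Q$ and $f>1$ on $(-\infty,0)$. In problem \eqref{cauchy} they are the two cases just proved, applied to $1-u$.
\end{proof}

We now apply this to the surface $\Gamma$ of Theorem \ref{th:main}. Let $\nu$ be the outer normal of $D$, let $n=\nabla H(\nu)$, and set
\[
e(y)=\min_{x\in\ol D}H_0(y-x).
\]
If $y\notin\ol D$, any minimizer $x$ lies on $\Gamma$, and $\nabla H_0(y-x)$ is a positive multiple of $\nu(x)$. By \eqref{dual},
\begin{equation}\label{lagrange}
y=x+e(y)\,n(x).
\end{equation}

\begin{lemma}\label{lm:parallel}
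Under the assumptions of Theorem \ref{th:main} there is $R>0$ such that, with $\rho=R/2$:
\begin{itemize}
\item[\rm(a)] $d=R$ on $\Gamma$, and $x+Rn(x)$ is the only nearest point of $x\in\Gamma$;
\item[\rm(b)] $\Om=\{e<R\}$ and $\pa\Om=\{x+Rn(x):x\in\Gamma\}$;
\item[\rm(c)] $\Sigma=\{x+\rho n(x):x\in\Gamma\}$ is a compact embedded $C^{1,1}$ hypersurface which bounds $\{e<\rho\}$, and its outer normal at $x+\rho n(x)$ is $\nu(x)$. Wherever this normal is differentiable, the anisotropic principal curvatures $\mu_j$ of $\Sigma$ satisfy $|\mu_j|\le1/\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{stat} and \eqref{varadhan}, $d$ equals a constant $R>0$ on $\Gamma$. Every segment from $D$ to $K$ crosses $\Gamma$, so $e\ge R$ on $K$. If $y$ is a nearest point of $x\in\Gamma$, then $e(y)=R$ and $x$ is a minimizer. Thus \eqref{lagrange} gives (a).

The open set $\{e<R\}$ is contained in $\Om$. By \eqref{lagrange} and (a), its boundary is $\{x+Rn(x):x\in\Gamma\}$, which lies in $K$. Since $\Om$ is connected, (b) follows.

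Let $x\in\Gamma$, $z=x+\rho n(x)$ and $y=x+Rn(x)$. The triangle inequality and $e(y)=R$ give
\[
x+\rho W\subset\{e<\rho\},\qquad y-\rho W\subset\{e>\rho\}.
\]
Both sets on the left have $z$ on their boundary. Together with \eqref{lagrange}, this shows that $\Sigma=\{e=\rho\}$. Since $\pa W$ is of class $C^2$, the set $\{e<\rho\}$ satisfies uniform interior and exterior sphere conditions, so $\Sigma$ is of class $C^{1,1}$. The normal and the bounds for $\mu_j$ are read off from the two tangent Wulff shapes.
\end{proof}

\section{Short-time asymptotics, curvature and symmetry}\label{s3}

Let $S$ be a hypersurface with normal $\nu$. Near a point $y_0\in S$, we write $S^+$ for the closed side into which $\nu$ points and $S^-$ for the other closed side. We use two elementary observations.

First, replacing $(H,\nu)$ by $(\check H,-\nu)$ changes $W$, $n$, $\kappa_j$ into $-W$, $-n$, $-\kappa_j$.

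Second, suppose that $S$ is of class $C^1$ and $\nu$ is differentiable at $y_0$. Replacing $d\nu$ by $d\nu\pm\eps(D^2H(\nu)|_{\nu^\perp})^{-1}$ defines a paraboloid tangent to $S$ at $y_0$. Its curvatures there are $\kappa_j\pm\eps$, and it lies in $S^\mp$ near $y_0$.

The following geometric lemma is proved in the Appendix.

\begin{lemma}\label{lm:balls}
Let $S$ be of class $C^2$, and let $\kappa_j(y_0)<1/R$ for all $j$. For $y\in S$ and $s>0$ put $B(y,s)=y-sn(y)+s\ol W$. Let $F$ be a closed set such that $F\subset S^+$ near $y_0$ and $B(y_0,R)\cap F\subset\{y_0\}$. Then there is $\eta>0$ such that $B(y,s)\cap F\subset\{y\}$ whenever $y\in S$, $|y-y_0|\le\eta$ and $0<s\le R+\eta$.
\end{lemma}

The barriers are constructed in the next lemma.

\begin{lemma}\label{lm:barriers}
Let $u$ be a solution of \eqref{ibvp} or \eqref{cauchy}. Let $x_0\in\Om$, let $R=d(x_0)$, and let $y_0$ be a nearest point of $x_0$. Let $S$ be a $C^2$ hypersurface through $y_0$ with $y_0=x_0+Rn(y_0)$, whose curvatures at $y_0$ satisfy $\kappa_j<1/R$. Put $J=\prod_j(1-R\kappa_j)$.
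\begin{itemize}
\item[$(+)$] If $S^+\subset K$ near $y_0$, then
$\displaystyle\liminf_{t\to0^+}u(x_0,t)/f(R/\sqrt t)\ge J^{-1/2}$.
\item[$(-)$] If $K\subset S^+$ near $y_0$, and $y_0$ is the only nearest point of $x_0$, then
$\displaystyle\limsup_{t\to0^+}u(x_0,t)/f(R/\sqrt t)\le J^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
We treat both cases together, the upper sign referring to $(+)$. After moving $S$ by a term of order $|y-y_0|^4$, which does not change $J$, we may assume that near $y_0$
\[
S^+\setminus\{y_0\}\subset\inte K\ \mbox{ in case }(+),\qquad
S^-\setminus\{y_0\}\subset\Om\ \mbox{ in case }(-).
\]

\emph{(a) The tube.} The map $(y,s)\mapsto x=y-sn(y)$ is of class $C^1$. It is injective on $\{y_0\}\times[0,R]$ and has invertible differential there. Hence, for small $\eta$, it gives coordinates on a neighborhood of the closure of
\[
T=\{y-sn(y):\ y\in S,\ |y-y_0|<\eta,\ -\eta<s<R+\eta\}.
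\]
We regard $s$, $\nu$ and $n$ as functions of $x$. From $\nu\cdot dx=-H(\nu)\,ds$ we get $\nabla s=-\nu/H(\nu)$. Thus $s\in C^2(\ol T)$, and
\begin{equation}\label{eikonal}
H(-\nabla s)=1,\qquad\mathbf a(-\nabla s)=n,\qquad
\dv n=\sum_j\frac{\kappa_j(y)}{1-s\kappa_j(y)}.
\end{equation}
On the axis $y=y_0$ we have $-\dv n=m(s)$, where
\[
m(s)=\frac d{ds}\log\prod_j(1-s\kappa_j).
\]

We claim that, for small $\eta$,
\begin{equation}\label{order}
\pm(s-d^*)\ge0\ \mbox{ on }\ol T,\quad\mbox{with strict inequality where }y\ne y_0.
\end{equation}
In case $(+)$ with $s\ge0$, this holds because $H_0(y-x)=s$ and $y\in K$, with $y\in\inte K$ if $y\ne y_0$. In case $(-)$ with $s\le0$, it holds because $H_0(x-y)=|s|$ and $y\in\ol\Om$, with $y\in\Om$ if $y\ne y_0$. In case $(-)$ with $s>0$, it follows from Lemma \ref{lm:balls} with $F=K$; here we use that the nearest point is unique. In case $(+)$ with $s<0$, it follows from that lemma for $(\check H,-\nu)$, with $F=\ol\Om$ and a small radius in place of $R$.

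\emph{(b) The barriers.} Fix $\eps_0>0$ such that all the factors $1-s\kappa_j$ are positive on $[-\eps_0,R+\eps_0]$, and let $M$ be the maximum of $\delta_2|m|$ on this interval. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,+\infty)$. For $0<\eps<\eps_0$ define smooth functions $g_\pm$ by
\begin{equation}\label{g}
s\,g_\pm(s)=\int_0^s\Big\{\sigma m(\tau)\pm\big[\eps+M\chi(\tau/\eps)\big]\Big\}\,d\tau.
\end{equation}
Then
\begin{equation}\label{gprop}
\pm g_\pm>0\ \mbox{ on }[-\eps,\eps],\qquad|Rg_\pm(R)-\sigma\log J|\le(R+2M)\eps.
\end{equation}
For $\eta<\eps$ put
\[
\Theta(s)=s\pm\big[(s-R)_+^4+(-s)_+^4\big],\qquad
Z=\Theta(s)+tg_\pm(s),\qquad w=f(Z/\sqrt t).
\]
If $\eta$ is small, then on $\ol T$ the function $\Theta$ has the sign of $s$, and $\Theta'>\frac12$. Moreover
\begin{equation}\label{bend}
\pm\Theta(\Theta'^2-1)\ge0.
\end{equation}
By \eqref{E} and \eqref{eikonal}, for small $t$,
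\[
E[Z]=\frac{\Theta(\Theta'^2-1)}{2t}+g_\pm+\Theta\Theta'g_\pm'+\frac{g_\pm}2(\Theta'^2-1)
-\phi'(w)\big(\Theta''-\Theta'\dv n\big)+O(t).
\]
As $\eta\to0$, the functions $\Theta-s$, $\Theta'-1$, $\Theta''$ and $m(s)+\dv n$ tend to zero uniformly on $\ol T$, while $g_\pm$ does not depend on $\eta$. So we can fix $\eta$ such that, by \eqref{g} and \eqref{bend},
\[
\pm E[Z]\ge\frac\eps2+M\chi(s/\eps)-|\phi'(w)-\sigma|\,|m(s)|+O(t).
\]
Where $s\le\eps$, the second term on the right dominates the third. Where $s\ge\eps$, we have $w\to0$ uniformly as $t\to0^+$, so the third term tends to zero. Hence, for small $t$, the function $w$ is a subsolution in $T$ in case $(+)$ and a supersolution in case $(-)$.

\emph{(c) Comparison.} Let $O=T\cap\Om_*$. We have $\pm(\Theta-d^*)>0$ on $\pa T$. On the lateral part this is \eqref{order}, and on the two ends the strictness comes from the quartic terms in $\Theta$. By compactness and \eqref{crude}, for small $t$,
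\[
\pm(u-w)\ge0\quad\mbox{on }\pa T\cap\ol{\Om_*}.
\]
In problem \eqref{ibvp} we must also consider $\pa\Om\cap\ol T$. There $\pm s\ge0$ by \eqref{order}, so $\pm Z\ge0$ for small $t$ by \eqref{gprop}. Since $f(0)=1=u$, the same inequality holds.

As $t\to0^+$, $w$ tends to $0$ where $s>0$ and to $f(-\infty)$ where $s<0$. By \eqref{order}, the initial values of $u$ and $w$ are ordered in the same way almost everywhere in $O$. Theorem \ref{th:comparison} now gives $\pm(u-w)\ge0$ in $O$ for small $t$.

At $x_0$ we have $Z=R+tg_\pm(R)$. By \eqref{tail},
\[
\lim_{t\to0^+}\frac{w(x_0,t)}{f(R/\sqrt t)}=\exp\Big(-\frac{Rg_\pm(R)}{2\sigma}\Big).
\]
We conclude by \eqref{gprop}, letting $\eps\to0$.
\end{proof}

We also need a soap bubble theorem for $C^{1,1}$ surfaces. The equation in it is allowed to degenerate.

\begin{lemma}\label{lm:bubble}
Let $\Sigma$ be a compact connected $C^{1,1}$ hypersurface bounding a bounded domain $G$, with anisotropic principal curvatures $\mu_j$ for the outer normal. Suppose that, for some $\rho,\lambda>0$, almost everywhere on $\Sigma$
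\begin{equation}\label{weingarten}
|\mu_j|\le\frac1\rho\ \mbox{ for all }j,\qquad
\prod_{j=1}^{N-1}(1+\rho\mu_j)=\lambda\prod_{j=1}^{N-1}(1-\rho\mu_j).
\end{equation}
Then $\lambda>1$ and $G=p+(r+\rho)W$ for some point $p$, where $r>0$ is given by $\lambda=(1+2\rho/r)^{N-1}$.
\end{lemma}

\begin{proof}
Put $P(z,s)=\prod_j(1+s\mu_j(z))$ and $d\omega=H(\nu)\,d\mathcal H^{N-1}$. The Gauss map is Lipschitz, and it maps the points where $\Sigma$ has a supporting hyperplane onto the unit sphere. By the area formula, all the $\mu_j$ are positive on a set of positive measure. Hence $\lambda>1$, and
\[
I=\int_\Sigma P(z,-\rho)\,d\omega>0.
\]
It follows from \eqref{weingarten} that $\mu_*=\max_j\mu_j>0$ almost everywhere.

The Lipschitz map $(z,s)\mapsto z+sn(z)$ has Jacobian $H(\nu)P$. For small $|s|$, the surface $\{z+sn(z)\}$ has the same normals as $\Sigma$ and encloses the volume
\[
V(s)=|G|+\int_0^s\!\!\int_\Sigma P(z,\tau)\,d\omega\,d\tau.
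\]
With $h=z\cdot\nu/H(\nu)$, the divergence theorem gives
\[
NV(s)=\int_\Sigma(h+s)P(z,s)\,d\omega.
\]
Both sides are polynomials in $s$, so this identity holds for all $s$. Taking $s=\pm\rho$ and using \eqref{weingarten}, we find
\begin{equation}\label{minkowski}
NV(\rho)=\lambda NV(-\rho)+2\rho\lambda I.
\end{equation}

The function $P(z,\cdot)^{1/(N-1)}$ is a geometric mean of nonnegative affine functions on $[-1/\mu_*,\rho]$, so it is concave there. By \eqref{weingarten}, it agrees at $s=\pm\rho$ with the affine function
\[
\ell(z,s)=P(z,-\rho)^{1/(N-1)}\Big(1+\frac{s+\rho}r\Big).
\]
Therefore
\begin{equation}\label{concave}
P\ge\ell^{N-1}\ \mbox{ on }[-\rho,\rho],\qquad
0\le P^{1/(N-1)}\le\ell\ \mbox{ on }[-1/\mu_*,-\rho].
\end{equation}
Integrating the first inequality gives
\[
NV(\rho)-NV(-\rho)\ge\big[\lambda(r+2\rho)-r\big]I.
\]
By \eqref{minkowski} and $\lambda>1$, this is equivalent to
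\begin{equation}\label{lower}
NV(-\rho)\ge rI.
\end{equation}

For the opposite inequality, let $x\in G$ and let $z\in\Sigma$ minimize $H_0(z-x)$. Then $x=z+sn(z)$ with $s<0$, and $s\ge-1/\mu_*(z)$ if $\nu$ is differentiable at $z$. By the area formula,
\[
|G|\le\int_\Sigma\int_{-1/\mu_*}^0P\,ds\,d\omega.
\]
If $P(z,-\rho)=0$, then $\mu_*=1/\rho$. Otherwise \eqref{concave} forces $1/\mu_*\le\rho+r$. In both cases \eqref{concave} yields
\[
V(-\rho)\le\int_\Sigma\int_{-1/\mu_*}^{-\rho}P\,ds\,d\omega
\le I\int_{-\rho-r}^{-\rho}\Big(1+\frac{s+\rho}r\Big)^{N-1}ds=\frac{rI}N.
\]

Thus equality holds in \eqref{lower}, and so $P=\ell^{N-1}$ on $[-\rho,\rho]$ for almost every $z$. Since $P(z,0)=1$, all the $\mu_j$ equal $1/(r+\rho)$. As $dn$ is diagonalizable, the Lipschitz map $z-(r+\rho)n(z)$ has zero differential almost everywhere, so it is a constant $p$. Hence $\Sigma$ is contained in $p+(r+\rho)\pa W$. Being a closed hypersurface, it coincides with it.
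\end{proof}

\begin{proof}[Proof of Theorem \ref{th:formula}]
If all $\kappa_j(y)<1/d(x)$, apply both parts of Lemma \ref{lm:barriers} with $S=\pa\Om$. Otherwise apply part $(+)$ to the paraboloid with curvatures $\kappa_j(y)-\eps$, and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $R$, $\rho$ and $\Sigma$ be as in Lemma \ref{lm:parallel}. By \eqref{stat}, along a subsequence,
\[
u(x,t_k)/f(R/\sqrt{t_k})\to\Lambda\in[0,+\infty]\qquad\mbox{for all }x\in\Gamma,
\]
with $\Lambda$ independent of $x$. Let $z\in\Sigma$ be a point where $\nu$ is differentiable, and put
\[
x_0=z-\rho n(z)\in\Gamma,\qquad y_0=z+\rho n(z)\in\pa\Om,\qquad P_\pm=\prod_j(1\pm\rho\mu_j(z)).
\]

Suppose that $\Sigma'$ is a paraboloid tangent to $\Sigma$ at $z$, with curvatures $|\mu_j'|<1/\rho$ there. Near $y_0$, the points $z'+\rho n(z')$ with $z'\in\Sigma'$ form a hypersurface $S$ with normal $\nu(z')$. This normal is of class $C^1$, so $S$ is of class $C^2$. Its curvatures at $y_0$ are $\kappa_j=\mu_j'/(1+\rho\mu_j')$, so that
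\begin{equation}\label{shift}
1-R\kappa_j=\frac{1-\rho\mu_j'}{1+\rho\mu_j'}>0.
\end{equation}
Near $y_0$, the side $S^+$ consists of the points $z'+sn(z')$ with $s\ge\rho$.

\emph{(a) If $P_->0$, then $\Lambda^2\le P_+/P_-$.} Take $\mu_j'=\mu_j+\eps$. Near $z$ we have $\Sigma'\subset\{e\le\rho\}$. Hence the points $z'+sn(z')$ with $0\le s<\rho$ belong to $\{e<R\}=\Om$, and $K\subset S^+$ near $y_0$. By Lemma \ref{lm:parallel}(a), part $(-)$ of Lemma \ref{lm:barriers} applies. Now use \eqref{shift} and let $\eps\to0$.

\emph{(b) If $P_+>0$, then $\Lambda^2\ge P_+/P_-$, where the quotient is $+\infty$ if $P_-=0$.} We first check that $x_0$ is the only point $x\in\Gamma$ with $x+Rn(x)=y_0$. Suppose that $x_1$ is another one, with normal $\nu_1$. Then $\nu_1\ne\nu(z)$, and $x_1+RW\subset\Om$ has outer normal $\nu_1$ at $y_0$. The map $z'\mapsto z'+\rho n(z')$ sends $\Sigma$ into $K$. Since $P_+>0$, its differential at $z$ is onto $\nu(z)^\perp$. Therefore $\nu_1\cdot\tau\ge0$ for all $\tau\in\nu(z)^\perp$, which means $\nu_1=-\nu(z)$. But then $\Om$ contains two Wulff shapes touching at $y_0$ from opposite sides. This is impossible, because $K$ contains an open cone with vertex $y_0$.

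By \eqref{lagrange} and the strict convexity of $W$, it follows that $y_0-\rho\ol W$ meets $F=\{e\le\rho\}$ only at $z$. Take $\mu_j'=\mu_j-\eps$, so that $F\subset(\Sigma')^-$ near $z$. Apply Lemma \ref{lm:balls} to $\Sigma'$ and $F$, for $(\check H,-\nu)$ and with radius $\rho$. It shows that, if $y=z'+sn(z')$ with $z'$ near $z$ and $\rho\le s\le\rho+\eta$, then the open set $y-sW$ does not meet $F$. Hence $e(y)\ge R$, that is, $S^+\subset K$ near $y_0$. The claim follows from part $(+)$ of Lemma \ref{lm:barriers} and \eqref{shift}, letting $\eps\to0$.

\emph{(c) Conclusion.} The Lipschitz maps $z\mapsto z\mp\rho n(z)$ send $\Sigma$ onto $\Gamma$ and $\pa\Om$, and their Jacobians are $P_\mp$. By the area formula, each of $P_-$ and $P_+$ is positive on a set of positive measure. So (a) and (b) give $0<\Lambda<+\infty$, and then
\[
P_+=\lambda P_-\quad\mbox{almost everywhere on }\Sigma,\qquad\lambda=\Lambda^2.
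\]

Consider one of the finitely many components of $\Sigma$. If $\nu$ points out of the region it encloses, Lemma \ref{lm:bubble} shows that $\lambda>1$ and that the component is $p_i+(r+\rho)\pa W$. If $\nu$ points into that region, we apply the lemma to $(\check H,-\nu)$ and $1/\lambda$. Then $\lambda<1$ and the component is $p_i-(r+\rho)\pa W$. As $\lambda$ is the same for all components, they are all of one type and have the same $r$. The map $z\mapsto z-\rho n(z)$ is a bijection of $\Sigma$ onto $\Gamma$, so the components of $\Gamma$ are disjoint translates of one convex surface.

If $\lambda>1$, then $D$ is the disjoint union of the sets $p_i+rW$. By Lemma \ref{lm:parallel}(b), each $p_i+(r+R)W$ lies in $\Om$ and has its boundary in $K$. Since $\Om$ is connected, there is only one of them, and (i) holds. If $\lambda<1$, then $\R^N\setminus D$ is the disjoint union of the sets $p_i-(r+R)\ol W$, and $K=\{e\ge R\}$ is as in (ii).

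Conversely, in cases (i) and (ii) every $x\in\Gamma$ has $d(x)=R$ and exactly one nearest point. All the $\kappa_j$ there equal $1/(r+R)$ in case (i) and $-1/r$ in case (ii). Thus \eqref{stat} follows from Theorem \ref{th:formula}.
\end{proof}

\appendix
\setcounter{equation}{0}
\setcounter{theorem}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\section*{Appendix}

\begin{proof}[Proof of \eqref{tail}]
Integrating \eqref{ode} gives
\begin{equation}\label{gprime}
\phi'(g(\xi))\,g'(\xi)=\phi'(g(0))\,g'(0)\exp\Big(-\int_0^\xi\frac{s\,ds}{2\phi'(g(s))}\Big).
\end{equation}
By \eqref{phi}, $0<-g'\le Ce^{-\xi^2/4\delta_2}$ wherever $g$ is defined. So $g$ extends to a bounded decreasing solution on $\R$, and it has Gaussian decay at $+\infty$. Since $\phi'$ is locally Lipschitz, the integral $\int_0^\infty s\,[1/\phi'(g)-1/\sigma]\,ds$ converges. By \eqref{gprime}, $g'(\xi)e^{\xi^2/4\sigma}$ has a finite negative limit, and \eqref{tail} follows from l'H\^opital's rule.
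\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:balls}]
The sets $B(y,s)$ increase with $s$, so it suffices to consider $B=B(y,R+\eta)$. As $\eta\to0$, $B$ tends to $B(y_0,R)$. In a small cylinder $U$ around $y_0$, write $S$ and $\pa B$ as graphs of functions $\gamma_S$ and $\gamma_B$ over the tangent plane at $y_0$, with height measured along $\nu(y_0)$.

The inequalities $\kappa_j(y_0)<1/R$ say that $D^2(\gamma_S-\gamma_B)$ is positive definite at the origin when $B=B(y_0,R)$. By continuity we can fix $U$ so that this holds on the whole base of $U$ for all small $\eta$. The two graphs are tangent at $y$, so $\gamma_S>\gamma_B$ at all other points of the base. Hence $B\cap S^+\cap U\subset\{y\}$. Outside $U$, the compact set $B(y_0,R)$ has positive distance from $F$. So $B$ does not meet $F$ there when $\eta$ is small.
\end{proof}

The last result is the $L^1$ comparison argument of Alt and Luckhaus \cite{AL}, in the local form used above.

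\begin{theorem}[Comparison principle]\label{th:comparison}
Let $u$ be a solution of \eqref{ibvp} or \eqref{cauchy}, let $O\subset\Om_*$ be bounded and open, and let $\tau>0$. Let $w\in C^2(O\times(0,\tau])\cap C^0(\ol O\times(0,\tau])$ be bounded, with $\pa_tw$ bounded on $O\times[t_1,\tau]$ for each $t_1>0$. Assume that
\begin{gather*}
\pa_tw\le\Delta_H\phi(w)\ \mbox{ a.e.\ in }O\times(0,\tau],\qquad w\le u\ \mbox{ on }\pa O\times(0,\tau],\\
(w-u)_+\to0\ \mbox{ in }L^1(O)\ \mbox{ as }t\to0^+.
\end{gather*}
Then $w\le u$ in $O\times(0,\tau]$. The analogous statement holds for supersolutions.
\end{theorem}

\begin{proof}
Fix $0<t_1<t_2\le\tau$ and $\eps>0$, and put $\zeta=\phi(w)-\eps-\phi(u)$. On $[t_1,t_2]$ the function $\zeta_+$ is supported in a fixed compact subset of $O$. Test the equation for $u$ and the inequality for $w$ with $\min\{k\zeta_+,1\}$, and subtract. Since $\mathbf a$ is monotone, letting $k\to\infty$ gives
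\[
\int_{t_1}^{t_2}\!\!\int_{\{\zeta>0\}}\pa_t(w-u)\,dx\,dt\le0.
\]
Let $w_\eps=\phi^{-1}(\phi(w)-\eps)$. Then $\{\zeta>0\}=\{w_\eps>u\}$, and $|\pa_tw_\eps-\pa_tw|\le C\eps$ on $O\times[t_1,t_2]$, with $C$ independent of $\eps$. Hence
\[
\int_O(w_\eps-u)_+(x,t_2)\,dx\le\int_O(w_\eps-u)_+(x,t_1)\,dx+C\eps\,\tau|O|.
\]
Let $\eps\to0$ and then $t_1\to0$. The proof for supersolutions is the same with the signs reversed.
\end{proof}

\end{document}
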